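\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\fb{\varphi^\flat}
\newcommand\fn{\varphi^\natural}
\newcommand\fs{\varphi^\sharp}
\newcommand\fd{\varphi_\delta}
\newcommand\fnd{\varphi^\natural_\delta}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title{Averaged speed, rarefaction-shocks, wave cancellations, and $L^1$ stability for nonclassical entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar conservation laws with concave-convex flux whose undercompressive shocks are selected by a kinetic relation. Solutions of bounded variation are known to exist, but their uniqueness has rested on the assumption that they form a Lipschitz semigroup in $L^1$. The difficulty is that the averaged speed of two such solutions contains rarefaction-shocks, which create $L^1$ distance. We control this creation through wave cancellations. If sufficiently weak shocks are classical, as for the kinetic relation of the modified Korteweg--de Vries--Burgers equation, we prove uniqueness and $L^1$ Lipschitz dependence for all data of bounded variation, with no restriction on their size or on the number of sign changes. We also show that the Lipschitz estimate is false, even for arbitrarily small data, for a general class of kinetic relations allowing weak nonclassical shocks. This class contains the linear kinetic relations for the cubic flux.
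\end{abstract}

\section{Introduction}

The aim of this paper is to decide when nonclassical entropy solutions of a conservation law depend Lipschitz continuously on their data. A nonclassical shock violates Oleinik's inequalities, so the $L^1$ distance between two solutions can grow. It can grow by a fixed factor whenever a classical shock splits into a nonclassical shock and a classical one, and the total variation does not bound the number of splittings. We show that this gain is undone when the two shocks merge again, up to an amount controlled by the waves absorbed in the meantime.

We consider the equation
\begin{equation}\label{cl}
\partial_t u+\partial_x f(u)=0,\qquad u=u(t,x)\in\R,
\end{equation}
where $f$ is concave for $u<0$ and convex for $u>0$. When diffusion and dispersion vanish together, traveling waves converge to undercompressive shocks \cite{JMS,HaL,BeL}. As in the theory of phase boundaries \cite{AK}, these shocks are selected by a {\sl kinetic relation} $u_+=\fb(u_-)$. The question is whether the resulting solutions are unique and satisfy
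\begin{equation}\label{lip}
\|u(t)-v(t)\|_{L^1(\R)}\le L\,\|u(0)-v(0)\|_{L^1(\R)},\qquad t\ge0,
\end{equation}
with $L$ depending only on bounds for the amplitude and total variation of the data.

Existence for data of bounded variation was established by Amadori, Baiti, LeFloch, and Piccoli \cite{ABLP,BLP1}; see also \cite{book,LL}. Patterns with repeated splitting and merging were studied in \cite{LS,LL}. Baiti, LeFloch, and Piccoli \cite{BLP2} proved a uniqueness theorem which {\sl assumes} that an $L^1$ continuous semigroup of solutions exists; see also \cite[Chapter X]{book}. Colombo and Corli \cite{CC} obtained a Lipschitz semigroup for small perturbations of given phase boundaries in systems of two equations. To our knowledge, \eqref{lip} has been neither proved nor disproved for general data, even for $f(u)=u^3$.

The difficulty can be seen from the version of Haar's method developed by LeFloch \cite{Haar}, after Hu and LeFloch \cite{HuL}. The difference of two solutions solves a linear equation whose coefficient is the averaged speed, and its $L^1$ norm can increase only at rarefaction-shocks of that speed. For classical solutions there are none, and the weights needed for systems are bounded in \cite{Haar} by following generalized characteristics backward and observing that repeated contributions cancel. In our problem rarefaction-shocks do occur, and our estimate of what they produce resembles this backward tracing and cancellation.

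Several tools are borrowed. We use Dafermos' polygonal approximation \cite{Daf}, and we join two solutions by shifting fronts, as in \cite{BC,Bressan}. The functional in Lemma~\ref{trace} is a variant of the generalized total variations of \cite{BLP1,LL}. The passage from a Lipschitz semigroup to uniqueness follows Bressan \cite{Bressan} and Bressan and De Lellis \cite{BDL}.

The paper is organized around the following results.
\begin{enumerate}
\item In Sections~\ref{s2} and \ref{s3} we reduce \eqref{lip} to a linear problem for masses carried by fronts, and we estimate the mass created at each interaction.
\item In Section~\ref{s4} we solve this problem when $\fb$ has a {\sl threshold}, meaning that all sufficiently weak shocks are classical. Thresholds arise in the limit of linear diffusion and dispersion \cite{JMS,BeL}.
\item In Section~\ref{s5} we deduce uniqueness and \eqref{lip} for arbitrary data of bounded variation (Theorem~\ref{main}). For data bounded away from the inflection point, no threshold is needed (Corollary~\ref{cor}).
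\item In Section~\ref{s6} we show that \eqref{lip} fails for a general class of kinetic functions without threshold (Theorem~\ref{counter}), including $\fb(u)=-\beta u$, $1/2<\beta<1$, for the cubic flux.
\end{enumerate}

\section{Nonclassical shocks and front tracking}\label{s2}

\subsection{Kinetic functions and admissible jumps}

We assume throughout that
\[
f\in C^4(\R),\qquad uf''(u)>0\ \ (u\ne0),\qquad f'''(0)\neq0,\qquad \lim_{|u|\to\infty}f'(u)=+\infty .
\]
After a change of frame, $f(0)=f'(0)=0$. These hypotheses are preserved by $f(u)\mapsto-f(-u)$, so we usually argue for a positive left state only. Set
\[
s(a,b):=\frac{f(a)-f(b)}{a-b},\qquad s(a,a):=f'(a),\qquad \omega(u):=s(u,0),\qquad P_u:=(u,f(u)).
\]
We call $\omega(u)$ the {\sl height} of $u$. It vanishes at $0$, tends to infinity with $|u|$, and $u\,\omega'(u)>0$ for $u\ne0$. We have
\begin{equation}\label{id}
(a-c)\big(s(a,b)-s(a,c)\big)=(b-c)\big(s(a,b)-s(b,c)\big).
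\end{equation}
In particular, if $b$ is between $a$ and $c$, then $s(a,c)$ is between $s(a,b)$ and $s(b,c)$.

The following facts are standard \cite{book}. A line meets the graph of $f$ in at most three points. The function $s(a,\cdot)$ is strictly decreasing to the left, and strictly increasing to the right, of a point $\fn(a)$. The {\sl tangent function} $\fn$ is $C^1$ and decreasing, with $\fn(0)=0$ and $(\fn)'(0)=-1/2$.

\begin{definition}
A {\rm kinetic function} is a locally Lipschitz, nonincreasing function $\fb$ such that $\fb(0)=0$ and
\begin{equation}\label{kin}
|\fb(u)|\ge|\fn(u)|,\qquad \omega(\fb(u))<\omega(u),\qquad u\neq0 .
\end{equation}
It has a {\rm threshold} if $\fb=\fn$ in a neighborhood of $0$.
\end{definition}

By \eqref{kin} there is a unique $\fs(u)\ne0$ between $\fn(u)$ and $0$ with $s(u,\fs(u))=s(u,\fb(u))$. For $f(u)=u^3$, condition \eqref{kin} reads $|u|/2\le|\fb(u)|<|u|$.

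The nonclassical Riemann solution \cite{book} with left state $a>0$ and right state $c$ is
\begin{itemize}
\item a rarefaction if $c\ge a$;
\item a single shock if $\fs(a)\le c<a$;
\item a shock from $a$ to $\fb(a)$ followed by a faster shock if $\fb(a)<c<\fs(a)$;
\item a shock from $a$ to $\fb(a)$ followed by a (possibly trivial) rarefaction if $c\le\fb(a)$.
\end{itemize}
The case $a<0$ is symmetric, and for $a=0$ the solution is a rarefaction. A jump $(a,c)$ is {\sl admissible} if its Riemann solution is a single shock. For $a>0$ this means $c\in[\fs(a),a)$ or $c=\fb(a)$.

\begin{definition}
A {\rm nonclassical entropy solution} on $[0,T]$ is a bounded weak solution $u\in C([0,T];L^1_\loc(\R))$ of \eqref{cl} with $\sup_tTV(u(t))<\infty$, whose left and right traces form an admissible jump at $\mathcal H^1$-almost every point of approximate jump.
\end{definition}

\subsection{Polygonal approximation}

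Fix an interval $J=\{\omega\le\omega_{\max}\}$ and a number $\Lambda>\max_J|f'|$. Constants may depend on $f$, $\fb$, and $J$, but never on the small parameter $\delta>0$.

Choose a grid $G\subset\R\setminus\{0\}$, unbounded in both directions, with the following properties.
\begin{itemize}
\item Its innermost points $q_-<0<q_+$ satisfy $\omega(q_-)=\omega(q_+)$ and $q_+-q_-\le\delta$.
\item Consecutive points of the same sign are at a distance in $[\delta/2,\delta]$.
\item No three of the points $P_u$, $u\in G$, are collinear.
\end{itemize}
Such a grid is built one point at a time, since only finitely many values must be avoided at each step.

For $a\in G$ let $\fnd(a)$ minimize $s(a,\cdot)$ on $G\setminus\{a\}$. If $a>0$, then $s(a,q_-)\le\omega(a)<s(a,v)$ for all $v>0$. Hence $\fnd(a)<0$ and $\omega(\fnd(a))\le\omega(a)$. Moreover, $\fnd(a)$ is one of the two grid points enclosing $\fn(a)$. Among $\fnd(a)$ and the grid points in the closed interval with endpoints $0$ and $\fb(a)$, let $\fd(a)$ be the one farthest from $0$.

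\begin{lemma}[Discrete kinetic function]\label{dk}
For $a\in G\cap J$, the state $\fd(a)$ has the sign opposite to $a$, and
\[
|\fd(a)-\fb(a)|\le\delta,\qquad \omega(\fd(a))\le\omega(a).
\]
If $\fb(a)=\fn(a)$, then $\fd(a)=\fnd(a)$. On each half-line, $|\fd(a)|$ is nondecreasing in $|a|$, and $|\fd(a)-\fd(b)|\le C|a-b|$.
\end{lemma}

\begin{proof}
The first assertions follow from the construction. The Lipschitz bound follows from them because $|a-b|\ge\delta/2$. It remains to check that $\fnd$ is monotone. Let $c'<c<0$ be consecutive grid points and let $a>0$. Then $\fnd(a)\le c'$ if and only if $s(a,c')<s(a,c)$, that is, $s(c,a)>s(c,c')$. On $[c,\infty)$ the function $s(c,\cdot)$ starts from $f'(c)<s(c,c')$, decreases, and then increases. So the last inequality holds on a half-line of values of $a$.
\end{proof}

A {\sl front} is a pair $(a,c)$ of distinct states in $G\cap J$, moving with speed $s(a,c)$, of one of the following kinds.
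\begin{itemize}
\item If $ac>0$: a {\sl shock}, with $|c|<|a|$, or a {\sl rarefaction front}, with $|c|>|a|$ and $a,c$ consecutive.
\item If $ac<0$: a {\sl kinetic front}, with $c=\fd(a)$, or a {\sl direct front}, with $|c|<|\fd(a)|$ and $s(a,c)>s(a,\fd(a))$.
\end{itemize}
Kinetic and direct fronts are called {\sl crossing} fronts. A direct front has $|c|<|\fnd(a)|$. Every crossing front satisfies
\begin{equation}\label{cross}
|c|\le|\fd(a)|,\qquad \omega(c)\le s(a,c)\le\omega(a).
\end{equation}

The {\sl fan} $\mathcal R(a,c)$ is defined as follows. If $ac>0$, it is one shock or a chain of rarefaction fronts (empty if $a=c$). If $ac<0$, it is the front $(a,c)$ when this pair is a front. Otherwise it is the kinetic front $(a,m)$, $m:=\fd(a)$, followed by $\mathcal R(m,c)$. In this last case
\begin{equation}\label{alt}
\text{either}\quad |c|>|m|,\qquad\text{or}\quad |c|<|m|\ \text{ and }\ s(a,c)<s(a,m).
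\end{equation}
The second alternative requires $\fd(a)\ne\fnd(a)$.

\begin{lemma}[Discrete Riemann problem]\label{fan}
The fan $\mathcal R(a,c)$ is the only chain of fronts from $a$ to $c$ with strictly increasing speeds.
\end{lemma}

\begin{proof}
Consider two consecutive fronts $(p,q)$, $(q,r)$. We always have $s(p,q)\ge\omega(q)$. If the second front is crossing, then $s(q,r)\le\omega(q)$ by \eqref{cross}. So only the first front of an increasing chain can be crossing.

If $p,q,r$ have the same sign, then $s(p,q)<s(q,r)$ means $|p|<|r|$. This holds exactly when both are rarefaction fronts.

Finally let $p>0>q$ and $r<0$. By \eqref{id}, $s(p,q)<s(q,r)$ means
\[
(q-r)\big(s(p,q)-s(p,r)\big)<0 .
\]
If $(p,q)$ is direct, then $q$ and $r$ lie in $[\fnd(p),0)$, where $s(p,\cdot)$ is increasing on the grid, so this fails. If $(p,q)$ is kinetic, it holds when $(q,r)$ is a rarefaction front. It holds for a shock $(q,r)$ exactly when $(p,r)$ is not direct. These possibilities are precisely those in the definition of $\mathcal R$.
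\end{proof}

\subsection{Interactions and histories}

A {\sl configuration} is a finite chain of fronts. The entries of its list of states are its {\sl cells}, and a maximal run of cells of the same sign is a {\sl region}. An {\sl interaction} replaces two adjacent fronts $(a,b)$, $(b,c)$ with $s(a,b)>s(b,c)$ by $\mathcal R(a,c)$. The cells $a$ and $c$ survive, the cell $b$ disappears, and the interior states of the fan are new cells. A {\sl history} is a sequence of successive interactions. An interaction is {\sl branching} if it has at least two outgoing fronts.

\begin{lemma}[Classification of interactions]\label{types}
Every interaction is of one of four types, where $m:=\fd(a)$.
\begin{enumerate}
\item[\rm I.] Neither incoming front is crossing. One shock comes out.
\item[\rm II.] Both are crossing. One shock comes out, one region disappears, and its two neighbors merge.
\item[\rm III.] Only $(b,c)$ is crossing.
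\item[\rm IV.] Only $(a,b)$ is crossing. If the interaction is branching, then $(a,b)$ is direct, $(b,c)$ is a rarefaction front, $|c|<|m|$, and $s(a,c)<s(a,m)<s(a,b)$.
\end{enumerate}
Only finitely many histories start from a given configuration.
\end{lemma}

\begin{proof}
In type I the inequality $s(a,b)>s(b,c)$ means $|a|>|c|$. In type II we have $a\ne c$ and $\omega(c)\le\omega(a)$ by \eqref{cross}.

In type IV let $a>0$. By \eqref{id}, $(b-c)(s(a,b)-s(a,c))>0$. If $(b,c)$ is a shock, then $s(a,c)>s(a,b)\ge s(a,m)$, so $(a,c)$ is direct. If it is a rarefaction front, then $s(a,c)<s(a,b)$. This forces $b>\fnd(a)$, so $(a,b)$ is direct and $c\ge m$. The assertion follows from \eqref{alt}.

Let $k$ be the number of crossing fronts, and number the regions $0,\dots,k$ from the left. Let $z_j$ be twice the number of fronts inside region $j$, plus one if its left boundary is a direct front. Each interaction decreases $(k,z_0,\dots,z_k)$ lexicographically. So there is no infinite history, and K\"onig's lemma gives the last claim.
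\end{proof}

In types III and IV the outgoing fan has exactly one crossing front, its first one. We identify it with the incoming crossing front. Thus crossing fronts are never created, and they disappear only in type II. New cells appear only in branching interactions, immediately to the right of a crossing front.

Place the fronts of a configuration at points $x_1\le\dots\le x_n$ and let them move. Whenever two adjacent fronts are at the same point and the left one is faster, perform an interaction; simultaneous interactions are performed in any order. By Lemma~\ref{types} this defines, for all times, a piecewise constant function. It is an exact weak solution of \eqref{cl}.

The fronts leaving any given point have nondecreasing speeds. Two consecutive ones with equal speeds have the form $(p,q)$, $(q,p)$, since no three points $P_u$ are collinear, and such a pair is invisible. By Lemma~\ref{fan}, the solution is therefore given, just after each time and near each point, by the fan of its left and right limits. This property determines it uniquely from its initial values, with propagation speed less than $\Lambda$. We obtain a semigroup $S^\delta_t$ on step functions with values in $G\cap J$, which commutes with translations and with dilations of $(t,x)$.

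\section{The averaged speed admits rarefaction-shocks}\label{s3}

\subsection{Masses}

If $u,u'$ are weak solutions, then $\psi=u-u'$ solves
\begin{equation}\label{haar}
\partial_t\psi+\partial_x\big(s(u,u')\,\psi\big)=0 .
\end{equation}
Suppose that $u$ has a jump $(a,c)$ at a point where $u'=k$ lies between $a$ and $c$. This jump contributes $2(s(a,c)-s(a,k))|a-k|$ to the derivative of $\|\psi\|_{L^1}$. For a classical shock the contribution is nonpositive; this is the absence of rarefaction-shocks used in \cite{Haar}. If $c=\fb(a)$ and $k$ is strictly between $\fb(a)$ and $\fs(a)$, however, then
\[
s(a,k)<s(a,c)<s(c,k).
\]
The averaged speed has a rarefaction-shock and the distance increases.

We now consider two solutions with the same history. Then $\psi$ is a sum of strips, one along each front, and \eqref{haar} becomes a linear rule for their masses. To a front $(p,q)$ attach $\sigma:=q-p$ and the vector $\Delta:=P_q-P_p$. Consider an interaction whose incoming fronts have data $\sigma_i,\Delta_i$ and speeds $s_i$ ($i=1,2$), with $s_1>s_2$. An outgoing front with data $\sigma,\Delta$ and speed $s$ satisfies
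\begin{equation}\label{theta}
\Delta=\theta_1\Delta_1+\theta_2\Delta_2,\qquad
\theta_1=\frac{\sigma\,(s-s_2)}{\sigma_1(s_1-s_2)},\qquad
\theta_2=\frac{\sigma\,(s_1-s)}{\sigma_2(s_1-s_2)} .
\end{equation}

\begin{definition}
A {\rm mass distribution} on a history assigns a real number $\mu$ to each front in such a way that, at each interaction, every outgoing front has mass $\theta_1\mu_1+\theta_2\mu_2$.
\end{definition}

The outgoing vectors $\Delta$ add up to $\Delta_1+\Delta_2$. Hence the outgoing coefficients $\theta_1$ add up to $1$, as do the $\theta_2$, and signed mass is conserved. Note also that $\mu=\sigma$ is a mass distribution.

\begin{lemma}[Reduction to a linear problem]\label{reduce}
Fix an initial configuration. Suppose that every mass distribution on every history starting from it satisfies $\sum_{\rm final}|\mu|\le L\sum_{\rm initial}|\mu|$. Then the solutions $u,u'$ with ordered initial positions $(x_i)$, $(x_i')$ satisfy
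\[
\|u(T)-u'(T)\|_{L^1}\le L\sum_i|\sigma_i|\,|x_i'-x_i|,\qquad T\ge0 .
\]
\end{lemma}

\begin{proof}
Fix a history $H$ with $N$ interactions. Define recursively the point $(t_n,y_n)$ of its $n$-th interaction as the intersection of the lines carrying the two incoming fronts. It depends linearly on $x=(x_i)$. Put $t_0=0$ and $t_{N+1}=T$. Let $\mathcal P_H$ be the set of $x$ for which $t_0\le\dots\le t_{N+1}$ and, for each $n$, the fronts of the $n$-th configuration are weakly ordered at times $t_n$ and $t_{n+1}$. This set is closed and convex. For $x\in\mathcal P_H$ the function described by $H$ is the solution, by the uniqueness property of Section~\ref{s2}. The finitely many sets $\mathcal P_H$ cover all ordered positions.

Let $x,x'\in\mathcal P_H$. Give each front the mass $\mu=\sigma\xi$, where $\xi$ is the horizontal displacement of its line from $u$ to $u'$. If an interaction point is displaced by $(\tau,\eta)$, then every front through it has $\mu=\sigma(\eta-s\tau)$, which is a fixed linear function of $\Delta=(\sigma,\sigma s)$. So $\mu$ is a mass distribution. Also $\|u(T)-u'(T)\|_{L^1}\le\sum_{\rm final}|\mu|$, and the estimate follows in this case. In general, cut the segment $[x,x']$ into finitely many segments, each contained in one $\mathcal P_H$, and add the estimates.
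\end{proof}

\subsection{Mass created at an interaction}

From here to the end of the proof of Theorem~\ref{main}, $\fb$ has a threshold. Fix $h_*\in(0,\omega_{\max})$ such that $\fb=\fn$ on $\{\omega\le h_*\}$. An interaction is {\sl contractive} if $\sum_{\rm out}|\mu|\le|\mu_1|+|\mu_2|$ for all incoming masses.

\begin{lemma}[Interaction estimates]\label{inter}
There are $h_1,C_0>0$ such that the following holds for small $\delta$.
\begin{enumerate}
\item An interaction is contractive unless it is branching and the left state of its crossing front, before or after, has height greater than $h_*$. In that case $\omega(a)\ge h_*/2$.
\item In a branching interaction with $\omega(a)\ge h_*/2$, the states $a,b,c$ have height at least $h_1$. With $m=\fd(a)$, the sum $\Sigma$ of $|\mu|$ over the outgoing non-crossing fronts satisfies
\begin{align}
\Sigma&\le C_0|\mu_1|+C_0|m-c|\,|\mu_2| &&\text{in type III},\label{e3}\\
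\Sigma&\le|\mu_2|+\tfrac12C_0|m-b|\,\big(|\mu_1|+|\mu_2|\big)&&\text{in type IV}.\label{e4}
\end{align}
\end{enumerate}
In particular, any interaction multiplies $\sum|\mu|$ by at most a constant.
\end{lemma}

\begin{proof}
Let $a>0$.

1. A non-branching interaction is contractive by conservation of mass. A branching interaction of type IV requires $\fd(a)\neq\fnd(a)$, hence $\omega(a)>h_*$.

Consider a branching interaction of type III with $\omega(a),\omega(b)\le h_*$. Then $\fnd(b)\le c<\fnd(a)$, so $b>a$. Thus $\sigma_1>0$, whereas $\sigma_2$ and all outgoing $\sigma$ are negative. The fastest outgoing front is $(c^+,c)$, where $c^+<0$ is the grid point following $c$. Since $s(b,c^+)>s(b,c)$, we have $s(c^+,c)<s(b,c)=s_2$. All coefficients in \eqref{theta} are therefore positive, and the interaction is contractive.

Finally, in type III either $a>b$ or $b-a\le\delta$. So $\omega(b)>h_*$ implies $\omega(a)\ge h_*/2$.

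2. By \eqref{kin}, compactness, and Lemma~\ref{dk}, there is $\kappa>0$ with $s(a,m)\le s(a,0)-\kappa$ whenever $h_*/2\le\omega(a)\le\omega_{\max}$. Since $s$ is Lipschitz on $J\times J$, either alternative in \eqref{alt} gives $|c|\ge\kappa/C$. In type III we have $\omega(b)\ge\omega(c)$, and in type IV we have $|b-c|\le\delta$. This yields $h_1$.

In type III, $s_1-s_2\ge s(a,b)-\omega(b)$, which is bounded below by a positive constant. So is $|\sigma_2|$. The strengths of the outgoing non-crossing fronts add up to $|m-c|$. By \eqref{theta},
\[
\Sigma\le C\,\frac{|m-c|\,\max|s-s_2|}{|a-b|}\,|\mu_1|+C|m-c|\,|\mu_2|,
\]
the maximum being taken over these fronts. Put $m':=\fd(b)$, so that $|m-m'|\le C|a-b|$. If $c=m'$, or if $c<m$ (in which case $m'\le c<m$), then $|m-c|\le C|a-b|$ and \eqref{e3} follows. Otherwise $(b,c)$ is direct and the only front concerned is $(m,c)$. We then have
\[
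s(a,c)<s(a,m)<s(m,c),\qquad s(m',c)<s(b,m')<s(b,c)=s_2 .
\]
Hence $s(a,c)-s(b,c)\le s(m,c)-s_2\le s(m,c)-s(m',c)$. So $|s(m,c)-s_2|\le C|a-b|$, and \eqref{e3} follows again.

In type IV, since $s(a,c)<s(a,m)<s(a,b)$, the line through $P_a$ and $P_m$ meets the segment $[P_b,P_c]$ at a point $Z=P_b+\theta\Delta_2$ with $0<\theta<1$. Then $P_m-Z=\rho\,(Z-P_a)$ with $0<\rho\le|m-b|/a$. Consequently
\[
P_c-P_m=(1-\theta)\Delta_2-\rho\,(\Delta_1+\theta\Delta_2),
\]
which gives \eqref{e4}. The last assertion follows from \eqref{e3}, \eqref{e4}, and conservation of mass.
\end{proof}

\section{Wave cancellations and stability for the linear problem}\label{s4}

\begin{proposition}[Uniform bound on the masses]\label{linear}
For every $M$ there is $L=L(f,\fb,J,M)$ with the following property. For all small $\delta$, every mass distribution on a history whose initial configuration has $\sum|\sigma|\le M$ satisfies
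\[
\sum_{\rm final}|\mu|\le L\sum_{\rm initial}|\mu| .
\]
\end{proposition}

One cannot simply multiply the factors in Lemma~\ref{inter}, because $|m-c|$ and $|m-b|$ may be of order one at an unbounded number of interactions. Suppose, however, that the cell $c$, traced backward, was emitted by the same crossing front as a value of $\fd(\text{left state})$. Then $|m-c|$ is at most the variation of that value since the emission. Layers emitted and reabsorbed in between do not count. We first bound this variation, and then express the cancellation through a weight on the cells. In this section constants may also depend on $M$.

\subsection{Decomposition into stages}

Set $g:=(\omega-h_*/2)^+$.

\begin{lemma}[Variation of the left state]\label{trace}
Along any crossing front, the total variation of $g(\text{left state})$ over the whole history is at most $C$.
\end{lemma}

\begin{proof}
Define $\Omega(u):=\sum_{n\ge0}g(\fd^n(u))$ on $G\cap J$, where $\fd^n$ is the $n$-th iterate. The map $\fd$ never increases the height, and it lowers it by a fixed amount as long as $g>0$. So the number of nonzero terms is bounded independently of $\delta$. By Lemma~\ref{dk}, on each half-line $\Omega$ is uniformly Lipschitz, and both $\Omega$ and $\Omega-g$ are nondecreasing in $|u|$. Also $\Omega(u)\le C|u|$, and
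\[
\Omega(u)-\Omega(\fd(u))=g(u).
\]
Let $V$ be the sum of $|\Omega(p)-\Omega(q)|$ over the fronts $(p,q)$ of a configuration. Initially $V\le CM$. By \eqref{cross}, a crossing front $(p,q)$ has $\Omega(p)-\Omega(q)\ge g(p)\ge0$.

At an interaction the outgoing fronts contribute $|\Omega(a)-\Omega(c)|$, so that $V$ does not increase, except possibly in type III with $|c|>|m|$. In that case $|a|<|b|$ and they contribute $\Omega(a)-2\Omega(m)+\Omega(c)$. In any type III interaction with $|a|<|b|$, the incoming fronts contribute $2\Omega(b)-\Omega(a)-\Omega(c)$. So $V$ then decreases by
\[
2\big(\Omega(b)-\Omega(a)\big)\qquad\text{or}\qquad
2\big(\Omega(b)-\Omega(c)\big)-2\big(\Omega(a)-\Omega(m)\big).
\]
Both quantities are at least $2(g(b)-g(a))$.

The left state of a crossing front changes only in type III, from $b$ to $a$. Hence the negative variation of $g(\text{left state})$ is at most $CM$, and its positive variation is at most $CM+\max_Jg$.
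\end{proof}

Call a cell {\sl large} if its height is at least $h_1$, and a region {\sl large} if it contains a large cell. A crossing front is {\sl main} if both adjacent regions are large.

\begin{lemma}[Stages]\label{stages}
Each configuration of the history has at most $C$ main fronts. After removing at most $C$ interactions, the history falls into runs of consecutive interactions, called {\rm stages}, in each of which:
\begin{enumerate}
\item the number of large regions and the set of main fronts are constant;
\item along each main front the variation of $g(\text{left state})$ is at most $h_*/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
New cells lie in the region of $c$. Their height does not exceed that of $c$, except under the second alternative of \eqref{alt}. In that case $\omega(a)>h_*$, so $c$ is large by Lemma~\ref{inter}. Thus no new large region is ever created, and the number $N$ of large regions does not increase. Initially $N\le N_0$ with $N_0\le1+CM$, since large cells in different regions are separated by a change of sign. There are fewer than $N_0+1$ main fronts.

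The number $N$ drops whenever a large region loses its last large cell, disappears, or merges with another large region. So while $N$ is constant, a main front survives and remains main, and the set of main fronts changes at most $N_0$ times. Removing at most $N_0(N_0+2)$ interactions therefore ensures the first property.

In each resulting run, the variations along all main fronts add up to at most $C$, by Lemma~\ref{trace}. We remove an interaction each time their accumulated sum would exceed $h_*/2$, and then restart the count. This removes at most $C$ further interactions.
\end{proof}

\subsection{Proof of Proposition~\ref{linear}}

Each removed interaction multiplies $\sum|\mu|$ by at most a constant. So it suffices to treat one stage. Let $E$ be the value of $\sum|\mu|$ at its beginning, and index its configurations by $n=0,\dots,\bar n$.

\medskip
1. {\sl Blocks.} Let $\Gamma_1,\dots,\Gamma_p$, from left to right, be the main fronts whose left state has height greater than $h_*$ in at least one configuration of the stage. We have $p\le C$. These fronts survive the stage, and their left states have height at least $h_*/2$ throughout. By Lemma~\ref{inter}, every non-contractive interaction takes place on one of them.

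The $\Gamma_j$ divide the cells and the remaining fronts into {\sl blocks} $0,\dots,p$, with block $j$ to the right of $\Gamma_j$. Each interaction is either a contractive interaction inside a block, or an interaction of type III or IV on some $\Gamma_j$.

Let $I_j(n)$ be the sum of $|\mu|$ over the fronts absorbed by $\Gamma_j$ from the left up to configuration $n$. Put $\bar I_j:=I_j(\bar n)$ and $I_{p+1}:=0$. For a cell $R$ of block $j$ define
\[
\ell_n(R):=I_{j+1}(n)+\sum_{\text{fronts of block $j$ to the right of $R$}}|\mu| .
\]
As long as $R$ survives, $\ell_n(R)$ does not increase with $n$. Indeed, interactions inside the block are contractive, absorption by $\Gamma_{j+1}$ transfers a term to $I_{j+1}$, and $\Gamma_j$ creates fronts only to the left of all surviving cells of the block. Applied to the leftmost cell of block $0$, this gives
\begin{equation}\label{b0}
\bar I_1+\sum_{\text{block }0,\ \rm final}|\mu|\le E .
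\end{equation}

\medskip
2. {\sl Growth at $\Gamma_j$.} Fix $j\ge1$ and let $R_n$ be the first cell of block $j$. The signed mass of $\Gamma_j$ and block $j$ together changes only when $\Gamma_j$ or $\Gamma_{j+1}$ absorbs a front from the left. Therefore
\[
|\mu(\Gamma_j)|\le E+I_j(n)+\ell_n(R_n).
\]
For the cells of block $j$ set
\[
y_n(R):=\ell_n(R)+E+\bar I_j+C_0\big(\bar I_j-I_j(n)\big).
\]
This is nonincreasing in $n$ on surviving cells, and $|\mu(\Gamma_j)|\le y_n(R_n)$. We estimate it on new cells $R$.

If $R$ is created inside the block, then $y_{n+1}(R)\le y_n(a)$, where $a$ is the left cell of the interaction.

If $R$ is created by $\Gamma_j$ in type III, then $R_n=c$, $\mu_2=\mu(\Gamma_j)$, and $I_j$ increases by $|\mu_1|$. So \eqref{e3} gives
\begin{equation}\label{y3}
y_{n+1}(R)\le y_n(c)\,e^{C_0|m-c|}.
\end{equation}

If $R$ is created by $\Gamma_j$ in type IV, then $R=m$, $R_n=b$, $\mu_1=\mu(\Gamma_j)$, and $\ell_n(b)=\ell_n(c)+|\mu_2|$. So \eqref{e4} gives
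\begin{equation}\label{y4}
y_{n+1}(m)\le y_n(b)\,e^{C_0|m-b|}.
\end{equation}

\medskip
3. {\sl The weight.} Let $m_n$ be the value of $\fd$ at the left state of $\Gamma_j$ in configuration $n$. For a cell $R$ of block $j$ with state $u_R$, put
\[
d_n(R):=\begin{cases}|u_R-m_n|,& R\text{ large and in the region adjacent to }\Gamma_j,\\ 0,&\text{otherwise,}\end{cases}
\]
and let $Y_n:=\max_R\,y_n(R)\,e^{C_0d_n(R)}$. We claim that
\begin{equation}\label{Y}
Y_{n+1}\le Y_n\,e^{2C_0\eps_n},\qquad \eps_n:=|m_{n+1}-m_n| .
\end{equation}

The adjacent region is large, so within a stage it does not merge with another large region. Hence no surviving large cell enters it, and $d_{n+1}\le d_n+\eps_n$ on surviving cells. A cell created inside the block lies to the right of another crossing front. It has $d_{n+1}=0$ and $y_{n+1}\le Y_n$.

It remains to consider cells created by $\Gamma_j$. Here $m=m_{n+1}$, and the cell $c$ in \eqref{y3}, or $b$ in \eqref{y4}, is large and lies in the adjacent region.
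\begin{itemize}
\item In type IV, $m=m_n$ and $d_{n+1}(m)=0$. By \eqref{y4}, $y_{n+1}(m)\le y_n(b)e^{C_0d_n(b)}\le Y_n$.
\item In type III, $d_{n+1}(m)=0$ and $|m-c|\le d_n(c)+\eps_n$. By \eqref{y3}, $y_{n+1}(m)\le Y_ne^{C_0\eps_n}$.
\item Other new cells occur only in type III with $|m|<|c|\le|m_n|$, and they lie between $m$ and $c$. Then $d_{n+1}(R)\le|m-c|\le\eps_n$, and \eqref{y3} gives $y_{n+1}(R)e^{C_0d_{n+1}(R)}\le Y_ne^{2C_0\eps_n}$.
\end{itemize}
This proves \eqref{Y}.

\medskip
4. {\sl Conclusion.} The left state of $\Gamma_j$ stays in one component of $\{h_*/2\le\omega\le\omega_{\max}\}$, on which $g$ is bi-Lipschitz. By Lemmas~\ref{dk} and \ref{stages}, $\sum_n\eps_n\le C$. Since $Y_0\le C(E+\bar I_j)$, we obtain
\[
\bar I_{j+1}+|\mu(\Gamma_j)|_{\rm final}+\sum_{\text{block }j,\ \rm final}|\mu|
\le2y_{\bar n}(R_{\bar n})\le2Y_{\bar n}\le C\,(E+\bar I_j).
\]
Starting from \eqref{b0} and using $p\le C$, induction on $j$ bounds the final value of $\sum|\mu|$ by $CE$. \qed

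\section{Continuous dependence property}\label{s5}

\begin{theorem}[Uniqueness and $L^1$ Lipschitz dependence]\label{main}
Let $\fb$ be a kinetic function with a threshold. For every $u_0\in BV(\R)$ and every $T>0$, equation \eqref{cl} has exactly one nonclassical entropy solution on $[0,T]$ with initial data $u_0$. It is the limit of the front tracking approximations. For every $M$ there is $L=L(f,\fb,M)$ such that two solutions whose data satisfy $\|\cdot\|_{L^\infty}+TV(\cdot)\le M$ obey, for all $t\ge0$,
\[
TV(u(t))\le L\,TV(u_0),\qquad \|u(t)-v(t)\|_{L^1(\R)}\le L\,\|u_0-v_0\|_{L^1(\R)} .
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Theorem~\ref{main} applies to $f(u)=u^3$ with the kinetic function given \cite{JMS,HaL} by the traveling waves of $\partial_tu+\partial_xu^3=\nu\,\partial_x^2u+\gamma\nu^2\partial_x^3u$, $\gamma>0$, namely
\[
\fb(u)=\begin{cases}-u/2,&|u|\le2\alpha,\\ -u+\alpha\operatorname{sgn}u,&|u|\ge2\alpha,\end{cases}
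\qquad \alpha=\tfrac13\sqrt{2/\gamma}.
\]
\item Let $\fb$ be any kinetic function. If $u_0\in BV(\R)$ and $|u_0|\ge\eps>0$, there is exactly one nonclassical entropy solution that is bounded away from zero. Such solutions satisfy the estimates of Theorem~\ref{main}, with $L$ depending also on $\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $J$ so that it contains the ranges of all the functions under consideration. Below, $L$ denotes constants depending on $J$ and on a bound for their total variations.

\medskip
1. {\sl Estimates for $S^\delta$.} The fan $\mathcal R(a,c)$ has total strength at most $C|a-c|$. Indeed, it is monotone unless the second alternative of \eqref{alt} holds, and in that case $|a-c|\ge|a|\ge1/C$. Proposition~\ref{linear} with $\mu=\sigma$ therefore gives
\[
TV(S^\delta_tu_0)\le L\,TV(u_0).
\]

Let $u_0,v_0$ be step functions that agree near $\pm\infty$. Let $w^z$ be equal to $v_0$ on $x<z$ and to $u_0$ on $x>z$. While $z$ moves between consecutive jump points of $u_0$ or $v_0$, the configuration of $w^z$ is fixed, and only the fan $\mathcal R(v_0(z),u_0(z))$ moves. Apply Lemma~\ref{reduce} and Proposition~\ref{linear} on each such interval and add the results. This gives $\|S^\delta_tu_0-S^\delta_tv_0\|_{L^1}\le L\|u_0-v_0\|_{L^1}$. By finite speed of propagation, for arbitrary step data,
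\begin{equation}\label{local}
\int_{x_1+\Lambda t}^{x_2-\Lambda t}|S^\delta_tu_0-S^\delta_tv_0|\,dx\le L\int_{x_1}^{x_2}|u_0-v_0|\,dx .
\end{equation}

\medskip
2. {\sl The semigroup.} Use Helly's theorem and a diagonal argument on a countable dense family of step data, together with \eqref{local}. We obtain a sequence $\delta\to0$ and maps $S_t$ on $BV(\R;J)$ such that $S^\delta_tu_0^\delta\to S_tu_0$ in $L^1_\loc$ whenever $u_0^\delta\to u_0$ in $L^1_\loc$ with bounded total variation.

It follows that $S$ is a semigroup of weak solutions which commutes with translations and dilations. It satisfies \eqref{local} and $TV(S_tu_0)\le L\,TV(u_0)$. Extending the data by constants outside $(x_1,x_2)$, we also get
\begin{equation}\label{localtv}
TV\big(S_tu_0;(x_1+\Lambda t,x_2-\Lambda t)\big)\le L\,TV\big(u_0;(x_1,x_2)\big).
\end{equation}
Since $|\fd-\fb|\le\delta$, the fans converge in $L^1_\loc$ to the nonclassical Riemann solutions. (When $c=\fs(a)$ or $c=\fb(a)$, all the competing discrete patterns converge to the single shock.) So $S$ reproduces these Riemann solutions.

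\medskip
3. {\sl Blow-ups.} Let $u$ be a weak solution with values in $J$ and $\sup_tTV(u(t))<\infty$. It is Lipschitz in time for the $L^1$ distance, and so belongs to $BV_\loc$ in $(t,x)$. Outside an $\mathcal H^1$-null set, every point $(\tau,y)$ is a point of approximate continuity or of approximate jump \cite{AFP}.

The functions $u_h(t,x):=u(\tau+ht,y+hx)$ are Lipschitz in time, uniformly in $h$. At such a point, therefore, $u_h(t)\to U(t)$ in $L^1_\loc(\R)$ for {\sl every} $t$ as $h\to0$. Here $U$ is either a constant or a single jump moving with the Rankine--Hugoniot speed.

If $u(t)=S_tu_0$, then $u_h(t)=S_tu_h(0)$ for $t\geq0$, and \eqref{local} gives $U(t)=S_tU(0)$. So $U$ is a nonclassical Riemann solution and its jump is admissible. Hence the trajectories of $S$ are nonclassical entropy solutions.

\medskip
4. {\sl Uniqueness.} Let $u$ be any nonclassical entropy solution. We claim that for almost every $\tau$
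\begin{equation}\label{tangent}
\|u(\tau+h)-S_hu(\tau)\|_{L^1}=o(h),\qquad h\downarrow0 .
\end{equation}
Almost every $\tau$ has the following two properties. First, each point $(\tau,y)$ is a point of approximate continuity or an admissible jump. Second, $\tau$ is a Lebesgue point of $t\mapsto TV(u(t);I)$ for every open interval $I$ with rational or infinite endpoints. Fix such a $\tau$, put $\bar u:=u(\tau)$, and let $\eta>0$.

By compactness we can cover $\R$ by finitely many such intervals $I_i$, with no point in more than two of them, and choose $y_i\in I_i$ so that
\[
v_i:=TV(\bar u;I_i\setminus\{y_i\})<\eta,\qquad \sum_iv_i\le2\,TV(\bar u).
\]
For an interval $K=(x_1,x_2)$ write $K(t):=(x_1+\Lambda t,x_2-\Lambda t)$. For small $h$ the intervals $I_i(h)$ still cover $\R$. Fix $i$.

On $|x-y_i|\le\Lambda h$, both $u(\tau+h)$ and $S_h\bar u$ are within $o(h)$, in $L^1$, of the Riemann solution with data $\bar u(y_i\pm)$ centered at $y_i$. This follows from Step 3 for the first function and from \eqref{local} for the second.

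Next let $K$ be one of the two components of $I_i\setminus\{y_i\}$. Let $w(t)$ denote either $u(\tau+t)$ or $S_t\bar u$, and put $V(t):=TV(w(t);K(t))$. We have
\begin{equation}\label{avg}
\frac1h\int_0^h\big(V(t)-Lv_i\big)^+dt\longrightarrow0,
\end{equation}
where we take $L\ge1$. For $S_t\bar u$ this is \eqref{localtv}. For $u(\tau+t)$, note that
\[
V(t)\le TV\big(u(\tau+t);I_i\big)-TV\big(u(\tau+t);(y_i-\Lambda t,y_i+\Lambda t)\big).
\]
The first term converges in the mean to $v_i+|\bar u(y_i+)-\bar u(y_i-)|$. The lower limit of the second is at least $|\bar u(y_i+)-\bar u(y_i-)|$, by Step 3 and lower semicontinuity. This proves \eqref{avg}.

Let $k$ be a one-sided limit of $\bar u$ at some point of $K$, and let $\lambda:=f'(k)$. By continuity in $L^1$,
\[
\sup_{K(t)}|w(t)-k|\le V(t)+v_i+o(1).
\]
Integrating $\partial_tw+\lambda\partial_xw=-\partial_x(f(w)-\lambda w)$ along lines of speed $\lambda$ gives
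\[
\int_{K(h)}|w(h,x)-\bar u(x-\lambda h)|\,dx\le C\int_0^h\big(V(t)+v_i+o(1)\big)V(t)\,dt\le CL^2v_i^2\,h+o(h),
\]
where we used \eqref{avg} and the boundedness of $V$. Apply this to both choices of $w$ and sum over $K$ and $i$. We find
\[
\limsup_{h\downarrow0}\frac1h\|u(\tau+h)-S_hu(\tau)\|_{L^1}\le CL^2\eta\,TV(\bar u),
\]
and \eqref{tangent} follows since $\eta$ is arbitrary.

For fixed $t$, the curve $\tau\mapsto S_{t-\tau}u(\tau)$ is Lipschitz for the $L^1$ distance, and
\[
\|S_{t-\tau-h}u(\tau+h)-S_{t-\tau}u(\tau)\|_{L^1}\le L\,\|u(\tau+h)-S_hu(\tau)\|_{L^1}=o(h)
\]
for almost every $\tau$. The curve is therefore constant, that is, $u(t)=S_tu(0)$. This proves uniqueness. It also shows that $S$ does not depend on the grids or on the sequence $\delta\to0$, so that the whole family of approximations converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function in the first statement satisfies \eqref{kin} and has a threshold.

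For the second statement, let $r>0$. Define a kinetic function with a threshold by $\varphi_r=\fb$ for $|u|\ge r$ and
\[
|\varphi_r(u)|=\max\Big(|\fn(u)|,\ \min\big(|\fb(u)|,\,A(|u|-r/2)\big)\Big),\qquad |u|\le r,
\]
with $A$ so large that $\varphi_r$ is continuous. A function with $|u|\ge r$ is a nonclassical entropy solution for $\fb$ if and only if it is one for $\varphi_r$. Uniqueness follows from Theorem~\ref{main}.

It remains to bound the solution for $\varphi_r$ away from zero, independently of $r$. Approximate $u_0$ by step functions of modulus at least $\eps_0:=\eps/2$ and total variation at most $M+1$. Their configurations have $k\le(M+1)/\eps$ crossing fronts, which we number from the left. A cell created by a crossing front with left state $a$ has modulus at least $|\fn(a)|-\delta$. A cell to the left of the $j$-th crossing front either has modulus at least $\eps_0$ or was created by a front of lower index. Define
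\[
\eps_j:=\min\big(\eps_{j-1},\ \tfrac12|\fn(\eps_{j-1})|,\ \tfrac12|\fn(-\eps_{j-1})|\big).
\]
By induction on $j$, for small $\delta$ the cells created by the $j$-th front have modulus at least $\eps_j$. So $|u|\ge\eps_k$, and it suffices to apply Theorem~\ref{main} to $\varphi_r$ with $r\le\eps_k$.
\end{proof}

\section{Weak nonclassical shocks destroy the Lipschitz estimate}\label{s6}

\begin{theorem}[Failure of $L^1$ Lipschitz dependence]\label{counter}
Let $\fb$ be a kinetic function such that
\[
\fb(u)\ne\fn(u)\ \text{ for all small }u>0,\qquad \limsup_{u\to0+}|\fb(u)|/u<1 .
\]
Then for all $\eta,L>0$ there are piecewise constant nonclassical entropy solutions $u,v$ on $[0,1]$, with $\|\cdot\|_{L^\infty}+TV(\cdot)\le\eta$ at all times, such that
\[
\|u(1)-v(1)\|_{L^1(\R)}\ge L\,\|u(0)-v(0)\|_{L^1(\R)}>0 .
\]
\end{theorem}

\begin{proof}
1. {\sl A nonclassical shock strengthened in many steps.} Fix a small $A>0$ and let $0<a_0<A$. Take a partition $a_0<a_1<\dots<a_n=A$ and put $m_k:=\fb(a_k)$. Since $\fb<\fn$ on $[a_0,A]$, we have $f'(\fb(a))>s(a,\fb(a))$ there. So if the partition is fine enough,
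\begin{equation}\label{faster}
s(m_k,m_{k-1})>s(a_k,m_k),\qquad 1\le k\le n .
\end{equation}

Let $t_k:=1-\rho^k$ for $0\le k\le n$, with $\rho>0$ small, and let $t_{n+1}:=1$. The solution $u$ contains a nonclassical shock $\Gamma$ starting at the origin, with states $(a_k,m_k)$ during $(t_k,t_{k+1})$. At time $t_k$, $1\le k\le n$, this shock is hit from the left by the classical shock $(a_k,a_{k-1})$. It then emits the classical shock $(m_k,m_{k-1})$, which is absent if $m_k=m_{k-1}$.

No other collision takes place. The speeds $s(a_k,a_{k-1})$ increase with $k$, and $s(a_k,a_{k-1})>\omega(a_{k-1})>s(a_{k-1},m_{k-1})$. So the incoming shocks, drawn backward from their points of impact, meet neither each other nor $\Gamma$. For $k<n$, by \eqref{faster}, the shock emitted at time $t_k$ is ahead of $\Gamma$ by at least a fixed multiple of $(1-\rho)\rho^k$ at time $t_{k+1}$. The time remaining is only $\rho^{k+1}$. For small $\rho$, therefore, nothing overtakes this shock before $t=1$.

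Thus $u$ is a nonclassical entropy solution whose amplitude and total variation are $O(A)$. We fix $A$ so that their sum is at most $\eta$.

\medskip
2. {\sl The mass of $\Gamma$.} Let $v$ be obtained by shifting the initial position of $\Gamma$ by a small amount, the incoming shocks being unchanged. The pattern of interactions is the same. As in Lemma~\ref{reduce}, the masses obey \eqref{theta}, and the incoming shocks have mass zero. So at time $t_k$ the mass of $\Gamma$ is multiplied by the coefficient $\vartheta_k$ in
\[
P_{m_k}-P_{a_k}=\vartheta_k'\,(P_{a_{k-1}}-P_{a_k})+\vartheta_k\,(P_{m_{k-1}}-P_{a_{k-1}}).
\]
Set
\[
D_k(z):=f(z)-f(a_k)-s(a_k,a_{k-1})(z-a_k)=(a_k-z)\big(s(a_k,a_{k-1})-s(a_k,z)\big).
\]
Then $\vartheta_k=D_k(m_k)/D_k(m_{k-1})$. On $[m_k,m_{k-1}]$ we have $D_k>0$, because $s(a_k,z)<\omega(a_k)<s(a_k,a_{k-1})$.

For small $A$ and a fine partition, $a_k/3\le|z|\le\beta_0a_k$ on this interval, with a fixed $\beta_0<1$. Since $f'(z)=\frac12f'''(0)z^2+o(z^2)$ and $f'''(0)>0$, it follows that
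\[
-D_k'(z)\ge f'(a_{k-1})-f'(z)\ge a_k^2/C,\qquad D_k(z)\le Ca_k^3 .
\]
Hence $-D_k'(z)/D_k(z)\ge\kappa/|z|$, where $\kappa>0$ does not depend on $a_0$. Integrating gives $\vartheta_k\ge(m_k/m_{k-1})^\kappa$.

If the shift is small enough, the strips on which $u(1)$ and $v(1)$ differ are disjoint. Therefore
\[
\frac{\|u(1)-v(1)\|_{L^1}}{\|u(0)-v(0)\|_{L^1}}\ge\prod_{k=1}^n\vartheta_k\ge\Big(\frac{\fb(A)}{\fb(a_0)}\Big)^{\kappa},
\]
and the right-hand side tends to infinity as $a_0\to0$.
\end{proof}

\section{Concluding remark}

Consider kinetic functions satisfying $\limsup_{u\to0}|\fb(u)/u|<1$ which, on each side of the origin and near it, coincide with $\fn$ either everywhere or nowhere. For this class, Theorems~\ref{main} and \ref{counter} give a complete answer: the Lipschitz estimate \eqref{lip} holds if and only if $\fb$ has a threshold.

Theorem~\ref{counter} does not assert non-uniqueness. Without a threshold we obtain uniqueness only for solutions bounded away from the inflection point. The general case is left open, and it cannot be settled by constructing a Lipschitz semigroup on all data of small variation. We have also not treated kinetic functions violating the second inequality in \eqref{kin}.

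\end{document}
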